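# Separating the Underlying Event from Hard-Process Radiation with Heavy-Flavour Tracers in Proton–Proton Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Heavy-flavour yields measured against the transverse activity $R_{\rm T}$ mix the underlying event with radiation from the triggering process. Classifiers such as $R_{\rm T}^{\min}$ and flattenicity reduce this bias. We show that it can be removed exactly when the underlying event is a superposition of independent sources of finitely many types. The method uses untriggered reference events and tracer particles that the triggering process does not produce, for which like-sign charm is a natural candidate. We prove that these data determine the full joint distribution of the hard-process particles and the underlying-event particles. The radiation pattern, the fragmentation, the number of sources and its correlation with the hard process are all arbitrary. Heavy-flavour yields then follow as functions of a radiation-free activity, for both hadron and jet triggers. We also prove that the inverted $R_{\rm T}$ ordering reported for charm-jet triggers can arise without gluon splitting, and we bound the error caused by impure tracers. All results are analytical.

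**Keywords:** LHC; heavy flavour; jets; underlying event; multiple-parton interactions

## 1. Introduction

High-multiplicity proton–proton (pp) collisions show collective features once regarded as specific to the quark–gluon plasma [1]. One way to investigate their origin is to ask whether a hard process changes with the activity around it. This requires a measure of activity to which the hard process does not itself contribute.

The underlying event (UE) is commonly described by multiple-parton interactions (MPI) [2]. Its activity is estimated by $R_{\rm T}$, the self-normalised charged multiplicity in the region transverse to a trigger [3]. Radiation from the triggering scattering also enters that region, so selecting on $R_{\rm T}$ selects on the hard process as well.

Gyulai, Sándor and Vértesi studied this problem for heavy flavour with PYTHIA 8 [4]. They found that jet triggers preserve the link between a heavy-flavour hadron and the leading process better than hadron triggers. With charm-jet triggers, however, the yield of high-$p_{\rm T}$ D mesons falls as $R_{\rm T}$ grows. They tentatively attributed this inverted ordering to wide-angle gluon splitting and left the question open.

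Most work on such biases seeks a better event classifier. Bencédi, Ortiz and Paz proposed $R_{\rm T}^{\min}$, which uses the less populated transverse half [5]. Flattenicity [6] has the smallest bias among the classifiers compared in recent simulations [7]. Other approaches suppress the radiation by selecting Z bosons of low transverse momentum [8], or cancel an uncorrelated background in jet cumulants [9]. To our knowledge, none recovers the joint distribution of the UE and a radiating hard process that may be correlated with it.

In this work we recover that distribution within a general superposition model, using heavy flavour as a tracer of the additional scatterings. We build on three earlier ideas:

- Ratios of derivatives of a generating function do not depend on the distribution of the number of sources. This underlies Sangaline's strongly intensive cumulants [10], which extend Ref. [11] and are our closest mathematical precedent.
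- An observable to which only one component contributes can separate two components, as in jet topics [12].
- Like-sign charm pairs come mostly from separate scatterings [13,14].

The new step is to isolate an arbitrary hard component that is correlated with the numbers of sources, to all orders and for several source types.

## 2. Analysis Method

A final state $e$ is a finite collection of particles, in which heavy-flavour hadrons are listed along with their decay products. The sum of two collections is their union. A *count* $X(e)$ is the number of particles of given species in a given region of phase space, so $X(e+e')=X(e)+X(e')$. We write $N$ for the number of charged particles in the transverse region $\pi/3<|\Delta\varphi|<2\pi/3$. As in Ref. [4], one may take $|\eta|<0.8$ and $p_{\rm T}>0.15$ GeV/$c$.

The azimuth is measured from a *seed*, which is a charged or heavy-flavour hadron. An event enters the triggered sample once for each seed. Let $h$ contain everything produced by the seed's scattering, including its initial- and final-state radiation. The remainder $u$ is the UE. Only $e=h+u$ is observed.

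Averages in the triggered sample are written $\langle\cdot\rangle_{\rm T}$. We also use $d$ untriggered reference samples with a random axis, with averages $\langle\cdot\rangle_r$ for $r=1,\dots,d$. We make three assumptions.

**(A1) Superposition.** The UE consists of sources of $d$ types,

$$u=\sum_{i=1}^{d}\sum_{j=1}^{M_i}c_{ij}. \tag{1}$$

The collections $c_{ij}$ are independent of each other and of $(h,M)$, where $M=(M_1,\dots,M_d)$. Each $c_{ij}$ has a distribution $\mu_i$. Reference events also have the form (1), with the same $\mu_i$ and their own distributions of $M$.

**(A2) Tracers.** There are $d$ counts $A_1,\dots,A_d$, excluding the seed, such that $A_a(h)=0$.

**(A3) Calibration.** The measured matrix $B_{ra}=\langle A_a\rangle_r$ is invertible.

For regularity, the $M_i$ and the particle numbers in $h$ and $c_{ij}$ are taken to have finite moment-generating functions near zero. The $\mu_i$ and the joint distribution of $(h,M)$ are otherwise unknown and arbitrary. In particular, a source that produces a tracer may have an unusually large multiplicity, and the hard process may change with the number of sources.

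For $d=1$ the reference is the minimum-bias sample, with averages $\langle\cdot\rangle_0$, and (A3) says only that $\langle A\rangle_0>0$. Eikonal MPI models with independently hadronising scatterings satisfy (A1). To see this, let an event contain $K$ independent scatterings with a common, azimuthally symmetric distribution, and let $K$ have probability $p(K)$. Summing over the scattering that supplies the seed gives the weight $Kp(K)$ and leaves the other $M=K-1$ scatterings unchanged. Taking $d>1$ allows the composition of the UE to vary, for example with impact parameter.

The seed may also be required to be the leading charged hadron. At fixed seed momentum this vetoes harder hadrons in each source separately. The veto conditions each $\mu_i$ and reweights $(h,M)$, so (A1) still holds if the same veto is applied to the references. Jet triggers are treated in Section 3.4.

For a prompt D-meson seed, a suitable tracer is another prompt charm hadron with the same sign of charm. A scattering with a single ${\rm c\bar c}$ pair cannot produce one. This is true for pair creation, flavour excitation and gluon splitting at any angle. Violating (A2) requires a second pair in the same scattering, which we discuss in Section 3.5. For a beauty or light-flavour seed, prompt charm can play the same role.

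Our aim is to obtain yields as functions of the radiation-free activity

$$R_{\rm T}^{\rm UE}=\frac{N(u)}{\langle N(u)\rangle_{\rm T}}. \tag{2}$$

## 3. Results

### 3.1. Charged-Particle Classifiers and Radiation

We first show that no classifier built from charged tracks can be blind to arbitrary radiation, even on average.

**Proposition 1.** *Let $d=1$, with $M$ Poisson or negative binomial and independent of $h$. Let $f$ be a bounded function of the charged tracks, and fix a hard configuration $h_0$. If the UE average $\langle f(h_0+v+u)\rangle$ is the same for every collection $v$ of radiated tracks, then $f(h_0+v)$ is itself independent of $v$.*

*Proof.* Both distributions of $M$ are compound Poisson. The distribution of $u$ is therefore the convolution exponential $P=\exp_*[\nu(Q-\delta)]$, where $\nu$ is finite, $Q$ is a probability distribution and $\delta$ is concentrated on the empty collection. The signed measure $W=\exp_*[-\nu(Q-\delta)]$ has total mass one and total variation at most $e^{2\nu}$, and $W*P=\delta$. If the common value of the average is $b$, then

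$$f(h_0+v)=\int W(dv')\,\langle f(h_0+v+v'+u)\rangle=b. \qquad\square$$

Taking $f$ to be the indicator of an event class, we see that a class whose probability is unaffected by radiation makes no selection on the UE either.

The residual bias can be large, as a solvable example shows. Let the UE multiplicities in the two transverse halves be independent Poisson variables of mean 3. Independently of the UE, the hard process has two outcomes. With probability $3/4$ it gives one high-$p_{\rm T}$ D meson and no transverse tracks. With probability $1/4$ it gives no such meson and radiates six tracks into one half. Then $\langle N\rangle_{\rm T}=7.5$, and the true D-meson yield does not depend on the UE.

Let $p_k$ be the probability that a Poisson variable of mean 6 is at least $k$. Relative to the integrated yield, the yield for $R_{\rm T}\ge2$ is $4p_{15}/(3p_{15}+p_9)\approx0.04$.

One-sided radiation is the case for which $R_{\rm T}^{\min}$ was designed. Let $w\approx0.185$ be the probability that the UE puts at least five tracks into a given half. The class with at least five tracks in the less populated half has probability $w^2$ without radiation and $w$ with it. Its relative yield is $4w/(3w+1)\approx0.48$, so a spurious suppression by a factor of two remains.

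### 3.2. Separation of the Hard Process and the Underlying Event

We avoid this obstruction by using tracers and working with distributions. For any list of counts $X=(X_1,\dots,X_m)$, define the measurable functions

$$\mathcal T(s,t)=\langle e^{s\cdot X+t\cdot A}\rangle_{\rm T},\qquad \mathcal G_r(s,t)=\langle e^{s\cdot X+t\cdot A}\rangle_r .$$

Counts written without an argument refer to the whole event. Changing $t$ reweights the UE while leaving the weight of $h$ untouched. The references tell us which change of $t$ imitates a given change of $s$.

**Theorem 1.** *Assume (A1)–(A3). For $s$ and $s'$ near zero, the equations*

$$\mathcal G_r(s,t)=\mathcal G_r(s',0),\qquad r=1,\dots,d, \tag{3}$$

*have a unique solution $t=t(s,s')$ near zero. It is analytic, and*

$$\big\langle e^{s\cdot X(h)+s'\cdot X(u)}\big\rangle_{\rm T}=\mathcal T\big(s,t(s,s')\big). \tag{4}$$

*Hence the distributions of the observed triggered and reference events uniquely determine the joint distribution of $(h,u)$.*

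*Proof.* Define

$$g_i(s,t)=\int\mu_i(dc)\,e^{s\cdot X(c)+t\cdot A(c)},\qquad P_r(y)=\Big\langle\prod_i y_i^{M_i}\Big\rangle_r .$$

By the moment assumption and Hölder's inequality, all the generating functions are analytic near $s=t=0$ and $y=(1,\dots,1)$. Averaging over the sources at fixed $(h,M)$ and using (A2) gives

$$\mathcal G_r(s,t)=P_r\big(g(s,t)\big),\qquad \mathcal T(s,t)=\Big\langle e^{s\cdot X(h)}\prod_i g_i(s,t)^{M_i}\Big\rangle_{\rm T}. \tag{5}$$

The Jacobian of $\mathcal G$ with respect to $t$ at the origin is $B$. By (A3) and the implicit function theorem, Equation (3) has a unique local solution, which is analytic and satisfies $t(0,0)=0$.

Next,

$$B_{ra}=\sum_i\langle M_i\rangle_r\int\mu_i(dc)\,A_a(c)$$

is a product of two square matrices, so both are invertible. The first is the Jacobian of $P=(P_1,\dots,P_d)$ at $(1,\dots,1)$. Thus $P$ is one-to-one near that point. For small $s$ and $s'$, Equation (3) therefore implies

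$$g_i\big(s,t(s,s')\big)=g_i(s',0)\quad\text{for every }i.$$

Substitution into Equation (5) gives

$$\mathcal T\big(s,t(s,s')\big)=\Big\langle e^{s\cdot X(h)}\prod_i g_i(s',0)^{M_i}\Big\rangle_{\rm T}.$$

By (A1), this is the left-hand side of Equation (4).

A moment-generating function that is finite near zero determines its distribution, so the distribution of $(X(h),X(u))$ is determined for every finite list of counts. These finite-dimensional distributions determine the pair of point processes $(h,u)$ [15]. $\square$

Since $t(0,0)=0$, a joint moment of order $k$ requires measured moments only up to order $k$.

The lowest mixed moment already measures the connection between the leading process and the UE that was sought in Ref. [4]. Take $d=1$, let $Y$ count D or B mesons in some bin, and define

$$\widetilde Y=Y-\frac{\langle Y\rangle_0}{\langle A\rangle_0}\,A .$$

Provided the denominators are non-zero,

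$$\frac{\langle Y(h)\,R_{\rm T}^{\rm UE}\rangle_{\rm T}}{\langle Y(h)\rangle_{\rm T}}
=\frac{1}{\langle\widetilde Y\rangle_{\rm T}}\left[\frac{\langle\widetilde YA\rangle_{\rm T}}{\langle A\rangle_{\rm T}}-\frac{\langle\widetilde YA\rangle_0}{\langle A\rangle_0}\right]. \tag{6}$$

To verify this, note that $\widetilde Y$ has zero mean in a single source, so $\langle\widetilde Y\rangle_{\rm T}=\langle Y(h)\rangle_{\rm T}$. For the same reason, only terms from the same source survive in $\langle\widetilde Y(u)A(u)\rangle$. This average is proportional to $\langle M\rangle$, as is $\langle A\rangle$, so their ratio is equal in the two samples. The bracket therefore equals

$$\frac{\langle Y(h)A\rangle_{\rm T}}{\langle A\rangle_{\rm T}}=\frac{\langle Y(h)M\rangle_{\rm T}}{\langle M\rangle_{\rm T}}=\langle Y(h)R_{\rm T}^{\rm UE}\rangle_{\rm T}.$$

If $h$ and $u$ are independent, Equation (6) gives exactly one, however much radiation enters the transverse region. Under (A1)–(A3), any other value signals a dependence between the hard process and the UE.

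### 3.3. Heavy-Flavour Production with Hadron Triggers

High moments in Theorem 1 rely on events with several tracers. Much can be obtained from the mean tracer yield in each multiplicity bin alone. For a count $X$, let

$$T_X(z)=\langle Xz^N\rangle_{\rm T},\qquad T^{\rm UE}_X(z)=\langle X(u)\,z^N\rangle_{\rm T},\qquad T_1(z)=\langle z^N\rangle_{\rm T}.$$

Let $G_X(z)$ be the column vector with entries $\langle Xz^N\rangle_r$. Let $G_A(z)$ be the matrix with entries $\langle A_az^N\rangle_r$, with rows labelled by $r$. Let $T_A(z)$ be the row vector with entries $T_{A_a}(z)$. Except for $T^{\rm UE}_X$, the coefficients of all these series are measured histograms.

**Theorem 2.** *Under (A1)–(A3), for every count $X$,*

$$T_X^{\rm UE}(z)=T_A(z)\,G_A(z)^{-1}\,G_X(z) \tag{7}$$

*at all but finitely many points of $|z|\le1$. Thus every yield is separated into its UE and hard-process parts in each measured $R_{\rm T}$ class.*

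*Proof.* Put $\gamma_i=\int\mu_i(dc)\,z^{N(c)}$ and $(\xi_X)_i=\int\mu_i(dc)\,X(c)z^{N(c)}$. Write $X(u)$ as a sum over sources and average at fixed $(h,M)$. This gives $T^{\rm UE}_X=\omega\,\xi_X$, where the row vector

$$\omega_i=\Big\langle z^{N(h)}M_i\,\gamma_i^{M_i-1}\prod_{l\ne i}\gamma_l^{M_l}\Big\rangle_{\rm T}$$

does not depend on $X$. The same calculation in the references gives $G_X=\Omega\,\xi_X$, with a $d\times d$ matrix $\Omega$ that does not depend on $X$.

Let $\Xi$ be the matrix with columns $\xi_{A_a}$. Then $G_A=\Omega\,\Xi$, and (A2) gives $T_A=\omega\,\Xi$. Wherever $G_A$ is invertible, so are $\Omega$ and $\Xi$, and

$$T_AG_A^{-1}G_X=\omega\,\Xi\,\Xi^{-1}\Omega^{-1}\Omega\,\xi_X=T_X^{\rm UE}.$$

Finally, $\det G_A$ is analytic in a disc of radius greater than one, and $\det G_A(1)=\det B\ne0$. It therefore has finitely many zeros in $|z|\le1$. $\square$

For $d=1$, denote the coefficient of $z^n$ by the argument $[n]$. Equation (7) becomes

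$$\sum_{k=0}^{n}T_X^{\rm UE}[k]\;G_A[n-k]=\sum_{k=0}^{n}T_A[k]\;G_X[n-k]. \tag{8}$$

This system can be solved recursively if $G_A[0]>0$. The normalisation of the reference sample cancels, as does a constant tracer efficiency. The convolution accounts exactly for the extra tracks that accompany a tracer, an autocorrelation of the kind studied in Ref. [16].

In the eikonal model of Section 2, $h$ is also independent of $M$. In that case the same histograms give the whole UE multiplicity distribution.

**Corollary 1.** *Assume in addition that $h$ is independent of $M$. Let $U(z)=\langle z^{N(u)}\rangle_{\rm T}$ and $H(z)=\langle z^{N(h)}\rangle_{\rm T}$. For $0<z\le1$,*

$$U(z)=\exp\left[-\int_z^1\frac{T_N^{\rm UE}(y)}{y\,T_1(y)}\,dy\right],\qquad H=\frac{T_1}{U},\qquad \langle X(u)z^{N(u)}\rangle_{\rm T}=\frac{T_X^{\rm UE}}{H}. \tag{9}$$

*Proof.* Now $h$ and $u$ are independent, so $T_1=HU$ and $T_X^{\rm UE}=H\,\langle X(u)z^{N(u)}\rangle_{\rm T}$. For $X=N$ the latter reads $T_N^{\rm UE}=zHU'$. Divide by $zT_1$ and integrate, using $U(1)=1$. $\square$

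The three expressions give the distribution of $R_{\rm T}^{\rm UE}$, the multiplicity distribution of the radiation, and the heavy-flavour yield of the UE as a function of $R_{\rm T}^{\rm UE}$.

As a check, consider the example of Section 3.1. Let $M$ be Poisson with mean 6, and let each source give one transverse track and, with probability $\alpha$, a tracer outside that region. Then $T_A=6\alpha zT_1$ and $G_N/G_A=1/\alpha$, so $T_N^{\rm UE}=6zT_1$. Equation (9) returns $U=e^{6(z-1)}$ and $H=(3+z^6)/4$, and Equation (6) returns one. The inputs are recovered and no spurious suppression appears.

### 3.4. Heavy-Flavour Production with Jet Triggers

A cut on the reconstructed jet momentum depends on the UE particles inside the jet. A sample selected in this way generally violates (A1). The separation must therefore be carried out on the seeded sample, and the jet cut applied afterwards.

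**Corollary 2.** *Assume (A1)–(A3) for the seeded sample, and let $S(h,u)\in\{0,1\}$ be any selection. For any count $Y$ and any class $I$ of non-zero probability, the per-trigger yield*

$$\frac{\langle S\,Y\,\mathbf 1(R_{\rm T}^{\rm UE}\in I)\rangle_{\rm T}}{\langle S\,\mathbf 1(R_{\rm T}^{\rm UE}\in I)\rangle_{\rm T}} \tag{10}$$

*is determined by the observed distributions. This remains true if the regions are drawn around a reconstructed jet axis and $N(u)$ is normalised in the selected sample.*

*Proof.* Every quantity involved is a function of $(h,u)$ or an average of such a function. The distribution of $(h,u)$ is given by Theorem 1. $\square$

For instance, $S$ may require that the seed be the hardest D meson in the leading anti-$k_{\rm T}$ jet, and that this jet exceed 10 GeV/$c$. The jet algorithm may be run on $h+u$ or on $h$ alone.

This distinction bears on the inverted ordering of Ref. [4]. It is well known that the UE shifts jet momenta [17]. We now show that this shift is sufficient to invert the ordering.

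Consider a model in which, given a positive and non-constant activity $\Lambda$, the UE tracks form a Poisson process with intensity proportional to $\Lambda$. The hard process is independent of the UE and of $\Lambda$, and puts no tracks into the transverse region. The jet is a fixed cone around the seed, disjoint from that region, and both regions have non-zero UE intensity. The trigger requires $q_h+q_u>p_0$, where $q_h$ and $q_u$ are the scalar sums of transverse momentum in the cone from $h$ and $u$. We assume that $q_h$ has a positive density just below $p_0$.

**Proposition 2.** *In this model, let $Y(h)$ count D mesons hard enough that $Y(h)>0$ implies $q_h>p_0$, and let $\langle Y(h)\rangle>0$. Their per-trigger yield at $N=n$ is strictly decreasing in $n$.*

*Proof.* Events with $Y(h)>0$ always fire the trigger, and $h$ is independent of $N$. The per-trigger yield is therefore

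$$\frac{\langle Y(h)\rangle}{\Pr(q_h+q_u>p_0\mid N=n)}.$$

Let $\phi(\lambda)=\Pr(q_h+q_u>p_0\mid\Lambda=\lambda)$. Increasing $\lambda$ amounts to adding an independent Poisson set of tracks. This never removes a trigger, and with positive probability it lifts a jet from just below the threshold to above it. Hence $\phi$ is strictly increasing.

At fixed $\Lambda$, the cone and the transverse region are independent. The denominator is thus $\langle\phi(\Lambda)\rangle_n$, the average over $\Lambda$ conditional on $N=n$. This conditional distribution is the original one reweighted by $\lambda^ne^{-a\lambda}$, where $a\lambda$ is the mean transverse multiplicity. It follows that

$$\langle\phi\rangle_{n+1}-\langle\phi\rangle_n=\frac{{\rm Cov}_n\big(\Lambda,\phi(\Lambda)\big)}{\langle\Lambda\rangle_n}>0,$$

because $\phi$ is strictly increasing and $\Lambda$ is not constant. $\square$

In the geometry of Ref. [4], a cone of radius 0.4 covers 0.15 of the transverse area. The mean transverse multiplicity quoted there, 7.426, then corresponds to about 1.1 tracks in the cone, and no background subtraction is described.

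An inverted ordering is therefore not by itself evidence of gluon splitting. We do not determine which mechanism dominates in PYTHIA, but the joint distribution distinguishes them. For independent $h$ and $u$, a jet cut on $h$ alone with classes in the measured $R_{\rm T}$ leaves only the radiation effect on $Y(h)$. A jet cut on $h+u$ with classes in $R_{\rm T}^{\rm UE}$ around the seed leaves only the effect of the UE on the jet selection.

### 3.5. Effect of Tracer Impurity and Source Interactions

In real collisions (A2) is approximate. Calculations find that double-parton scattering dominates like-sign charm production [13,14]. Even so, Ref. [14] estimates a single-scattering share of about 20% in the LHCb acceptance. The effect of such an impurity can be written exactly.

**Proposition 3.** *Let $d=1$ and assume only (A1) and (A3). Suppose that*

$$\epsilon(z)=\frac{\langle A(h)z^N\rangle_{\rm T}}{\langle Az^N\rangle_{\rm T}}\le\bar\epsilon<1\qquad\text{for }0<z\le1 .$$

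*Let hats denote the outputs of Equations (7) and (9). Then, on this interval,*

$$T_X^{\rm UE}=\big(1-\epsilon(z)\big)\widehat T_X^{\rm UE},\qquad\text{so}\qquad(1-\bar\epsilon)\,\widehat T_X^{\rm UE}\le T_X^{\rm UE}\le\widehat T_X^{\rm UE}. \tag{11}$$

*If $h$ is independent of $M$, then also $\widehat U\le U\le\widehat U^{\,1-\bar\epsilon}$.*

*Proof.* Without (A2), the proof of Theorem 2 gives $T_X^{\rm UE}=T_A^{\rm UE}G_X/G_A$. Since $T_A^{\rm UE}=(1-\epsilon(z))T_A$, Equation (11) follows. Inserting its bounds for $X=N$ into the integral in Equation (9) gives the last statement. $\square$

These bounds concern generating functions and, at $z=1$, mean yields. They do not hold bin by bin. If the impurity is known as a function of $N$, subtracting it from $T_A$ restores Theorem 2 exactly. An uncorrected impurity of 20% could be as large as the radiation fraction being measured. A practical analysis should therefore reduce it, for example by taking tracers away from the trigger and recoil jets, or subtract it.

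Assumption (A1) also has limits. Colour reconnection, collective flow and energy conservation couple the sources. Our results cover such effects only when they can be represented by changes in $(h,M)$ with fixed source types. For $d>1$, the reference selections must change the numbers of sources without biasing individual sources. Classes of zero-degree energy are a possible approximation to this.

The assumptions can be tested with data. For an additional tracer $A'$, the left-hand side of Equation (7) is itself measured, so

$$T_{A'}=T_A\,G_A^{-1}G_{A'} \tag{12}$$

must hold coefficient by coefficient, with no free parameter. The reconstructed histograms must also satisfy $0\le T_X^{\rm UE}[n]\le T_X[n]$. A violation excludes the chosen combination of tracers and source types. Agreement is necessary for the assumptions to hold, but does not prove them.

## 4. Conclusions

We have given a definition of the underlying-event activity that excludes radiation from the triggering process and can still be determined from observed events. Under (A1)–(A3), tracers and untriggered references fix the complete joint distribution of the hard process and the UE. No model of showering, heavy-quark fragmentation or the impact-parameter profile is needed. Within this class of models, the radiation bias identified in Ref. [4], which $R_{\rm T}^{\min}$ and flattenicity reduce, is removed exactly for both hadron and jet triggers.

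Two consequences are simple to apply. Equation (6) measures the connection between hard heavy-flavour production and the UE from first and second moments. Equation (8) splits a yield into its two parts in every $R_{\rm T}$ class. We have also shown that UE momentum in the trigger jet can produce an inverted ordering of high-$p_{\rm T}$ D-meson yields without any wide-angle radiation.

These statements concern exact distributions. We have not tested the method on data or on a generator with colour reconnection, and we have not quantified the statistical noise of the inversions. A natural first application would be the test in Equation (12), using like-sign charm in the large pp samples of the LHC.
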